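\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\title{The canonical volume of threefolds\\ with two holomorphic two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without baskets or computer calculation, that
$\vol(X)\ge1/216$ for every smooth complex projective threefold of general
type with $h^{2,0}\ge2$. This is only a partial simplification of the proof
of the sharp bound $\vol(X)\ge1/420$: the case $q=p_g=P_2=0$, $h^{2,0}=1$ is
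not reproved.
\end{abstract}

\section{Introduction}

How small can the canonical volume of a threefold be? For a smooth complex
projective threefold $X$ of general type, put $P_m=h^0(X,mK_X)$ and
\[
\vol(X)=\limsup_{m\to\infty}\frac{6P_m}{m^3}.
\]
These volumes are bounded away from zero \cite{HM06,Tak06,Tsu07}, and the
hypersurface $X_{46}\subset\mathbb P(4,5,6,7,23)$ of \cite{IF00} shows that
the value $1/420$ occurs.

J.~A.~Chen and M.~Chen used baskets of singularities to prove
$\vol(X)\ge1/420$ when $\chi(\OO_X)\le1$ \cite{CC10}, and $\vol(X)\ge1/1680$
in general \cite{CC15}. A threefold with $\chi(\OO_X)\ge2$ carries a nonzero
holomorphic two-form. M.~Chen and Z.~Jiang obtained the bound $1/224$ when
$h^{2,0}\ge3$, which left the cases $\chi=2$ and $\chi=3$
\cite[Proposition 2.8 and Theorem 2.9]{CJ25}.

Bie, Du and Yu recently settled both cases, so that $\vol(X)\ge1/420$ always
holds \cite[Theorem 1.1]{BDYa}. For $\chi=3$ they start from a computer list
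of $2954$ baskets. Earlier volume estimates reduce it to $949$, and these are
excluded by two further computer tests, cyclic covers and invariant pencils.
We replace that part of their proof by a direct argument with a stronger
conclusion.

\begin{theorem}\label{thm:two}
If $X$ is a smooth complex projective threefold of general type with
$h^{2,0}(X)\ge2$, then
\[
\vol(X)\ge\frac1{216}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be a smooth complex projective threefold of general type that does
not satisfy
\begin{equation}\label{eq:left}
q(X)=p_g(X)=P_2(X)=0,\qquad h^{2,0}(X)=1.
\end{equation}
Then $\vol(X)\ge1/420$, and this bound is attained.
\end{corollary}

Corollary~\ref{cor:main} falls short of the full theorem of \cite{BDYa}.
The case \eqref{eq:left} takes up most of that paper, and we have not found
a simpler proof of it. Section~\ref{sec:end} says what our method gives
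there.

The strategy is to construct a pencil or a net of small canonical degree,
which need not be pluricanonical. A two-form defines a foliation by curves.
A logarithmic connection on the canonical bundle along this foliation
produces a bicanonical form with double poles. Two generically independent
two-forms also define a plane field. If it is integrable, its Bott
connection gives a pencil of degree at most $14/3$. Otherwise it is
generically a contact structure with three structure functions. Either these
span a net of degree at most eight, or a linear relation among them forces
triple components in a tricanonical divisor. Those components give a pencil
of degree at most $36/7$.

Several ingredients come from \cite{BDYa}: the notion of a visible prime,
the surface estimates in Lemma~\ref{lem:systems} (Theorems 8.7 and 15.1
there), and the plane field with its Frobenius section, degeneracy divisor
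and Bott connection (Theorem 6.1 there). We prove what we use, and quote no
result of that paper in our proofs. For a connection defined by a
pluricanonical section, the double-pole form is a version of their polar
square \cite[Lemma 9.1]{BDYa}. In that case Corollary~\ref{cor:pencil}
corresponds to Yu's polar inequality, stated in
\cite[Proposition 2.1]{BDYb}. The underlying formula is the classical passage
from an affine to a projective connection; see \cite{DG23} for foliations.
The new steps are its application to the Bott connection and the dichotomy
in the contact case.

\part{Common tools}

\section{Models and linear systems of small degree}

Let $Y$ be a $\mathbb Q$-factorial terminal minimal model of $X$. Put
$K=K_Y$ and $V=K^3=\vol(X)$. The smooth locus $U$ of $Y$ has finite
complement, so $H^0(Y,M)=H^0(U,M)$ for every Weil divisor $M$. By a
\emph{two-form} we mean a holomorphic two-form on a resolution of $Y$,
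usually restricted to $U$. Two-forms are closed and form a space of
dimension $h^{2,0}(X)$. Define
\[
\deg M=\frac{K^2\cdot M}{V}.
\]
Then $\deg K=1$, and effective divisors have nonnegative degree.

\subsection*{Vanishing and semistability}

Besides standard minimal model theory and surface theory,
Theorem~\ref{thm:two} uses two published facts. The first is
\begin{equation}\label{eq:vanishing}
H^1(U,\OO_U(2K))=0.
\end{equation}
Indeed, Kawamata--Viehweg vanishing for $\mathbb Q$-Cartier Weil divisors
gives $H^1(Y,\OO_Y(2K))=0$ \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87}. The
sheaf $\OO_Y(2K)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so removing
finitely many points from the threefold does not change its $H^1$.

The second is that the tangent and reflexive cotangent sheaves of $Y$ are
semistable with respect to $K$ (\cite[Theorem A]{Gue16},
\cite[Theorem 7.1]{GKPT19}). We need only the following consequences:
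\begin{equation}\label{eq:stable}
\begin{aligned}
\operatorname{Hom}(\OO_U(M),\Omega^1_U)\ne0&\ \Longrightarrow\ \deg M\le\tfrac13,\\
\operatorname{Hom}(\OO_U(M),T_U)\ne0&\ \Longrightarrow\ \deg M\le-\tfrac13.
\end{aligned}
\end{equation}

\subsection*{Pencils and nets}

\begin{lemma}[volume bounds from linear systems]\label{lem:systems}
Let $M$ be a Weil divisor on $Y$ with $\deg M\le d$, where $d\ge1$.
\begin{enumerate}
\item If $h^0(M)\ge2$, then $V\ge1/\bigl(d(d+1)^2\bigr)$.
\item If $h^0(M)\ge3$, then $V\ge3/\bigl(d(d+1)^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a resolution $\pi:W\to Y$ on which the map defined by $|M|$ is a
morphism. Let $N$ be the pullback of a general hyperplane and $S$ a component
of the smooth divisor $N$. Then $F=\pi(S)$ is a prime divisor of degree
$c\le d$. Since $N$ is general, $K_W|_S$ is big and $L=\pi^*K|_S$ is nef and
big, with $L^2=cV$. The divisor $C=N|_S$ is free, and $K_S=K_W|_S+C$. Hence
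$S$ is of general type. Let $\tau:S\to S_0$ be its minimal model and put
$k=K_{S_0}^2\ge1$.

The map $S\to F$ factors through the normalization $F'$. Since $Y$ is smooth
outside finitely many points, $K_{F'}$ is the pullback of $K+F$ minus an
effective conductor. The projection formula and nefness of $K$ give
$L\cdot K_S\le K\cdot(K+F)\cdot F$. The Hodge index theorem gives
$K\cdot F^2\le c^2V$ on $Y$ and $(L\cdot\tau^*K_{S_0})^2\ge kcV$ on $S$.
Therefore
\[
\sqrt{kcV}\le L\cdot\tau^*K_{S_0}\le L\cdot K_S\le c(1+c)V,
\]
that is,
\begin{equation}\label{eq:k}
k\le c(1+c)^2V.
\end{equation}
This proves (1).

Now let $h^0(M)\ge3$. If the image of $W$ is a curve, that curve has degree
at least two. Then $N$ has at least two components, and we may choose $S$
with $c\le d/2$. Inequality \eqref{eq:k} gives $V\ge8/(d(d+2)^2)$, which
implies (2) because $d\ge1$.

If the image has dimension at least two, then $C\not\sim0$. Thus
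$C_0=\tau_*C$ moves without fixed components, so $C_0^2\ge0$ and
$K_{S_0}\cdot C_0\ge1$. As $K_W|_S$ is big,
\[
k=\tau^*K_{S_0}\cdot(K_W|_S+C)>K_{S_0}\cdot C_0\ge1.
\]
If $k=2$, then $K_{S_0}\cdot C_0=1$, and the Hodge index theorem forces
$C_0^2=0$. This is impossible because $C_0^2+K_{S_0}\cdot C_0$ is even. So
$k\ge3$, and \eqref{eq:k} proves (2).
\end{proof}

\section{Logarithmic connections and double poles}

Fix a two-form $\alpha\ne0$. A \emph{frame} is a nowhere vanishing regular
three-form $\nu$ on a Zariski open subset of $U$. It determines a regular
vector field $\delta$ by $\alpha=\iota_\delta\nu$. Equivalently,
$df\wedge\alpha=\delta(f)\nu$ for all functions $f$. Replacing $\nu$ by
$g\nu$ replaces $\delta$ by $g^{-1}\delta$.

A prime divisor $T$ is \emph{visible} to $\alpha$ if the pullback of $\alpha$
to $T$ is generically nonzero. For a local equation $t$ of $T$, this means
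that $t$ does not divide $\delta t$. If a rational function $f\ne0$ has order
$n$ along $T$, then
\begin{equation}\label{eq:log}
\frac{\delta f}{f}-n\,\frac{\delta t}{t}\quad\text{is regular along }T.
\end{equation}
Hence $\delta f/f$ has a pole along $T$ exactly when $T$ is visible and
$n\ne0$.

An \emph{$\alpha$-connection} assigns a rational function $\psi=\psi_\nu$ to
every frame, subject to
\begin{equation}\label{eq:conn}
\psi_{g\nu}=g^{-1}\Bigl(\psi_\nu+\frac{\delta g}{g}\Bigr).
\end{equation}
This rule makes the operator
\[
\nabla(f\nu^m)=(\delta f+m\psi f)\,\nu^{m+1}
\]
on rational pluricanonical forms independent of the frame. The connection is
\emph{adapted} to an effective $\mathbb Q$-divisor $B=\sum b_iT_i$ if
$\psi+\sum b_i\,\delta t_i/t_i$ is regular, for local equations $t_i$ of the
$T_i$.

For example, if $m\ge1$ and $0\ne a=f\nu^m\in H^0(mK)$, then
\begin{equation}\label{eq:section}
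\psi=-\frac{\delta f}{mf}
\end{equation}
is an $\alpha$-connection adapted to $\frac1m\operatorname{div}(a)$.

\begin{proposition}[forms with prescribed poles]\label{prop:poles}
Suppose there is an $\alpha$-connection adapted to $B$. Let $T$ be the
reduced sum of the components of $B$ visible to $\alpha$. Then $T\ne0$, and
there are forms
\[
\varphi\in H^0(2K+2T),\qquad \nabla\varphi\in H^0(3K+3T)
\]
with poles of exact orders two and three along every component of $T$. Along
a component with equation $t$ and coefficient $b$ in $B$, the leading term of
$\varphi$ is
\begin{equation}\label{eq:lead}
\Bigl(b+\frac{b^2}2\Bigr)\Bigl(\frac{\delta t}{t}\Bigr)^2\nu^2.
\end{equation}
\end{proposition}

\begin{proof}
The function $\psi$ has simple poles along $T$ and no other poles. Suppose
first that $T=0$. Choose $m$ such that $|mK|$ is free and birational, and
take a general section $s=f\nu^m$. Its divisor $S$ is smooth and lies in $U$.
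Since $\delta$ does not annihilate the ratio of two general sections, $S$ is
visible. The three-form
\[
\Theta=\frac{\nabla s}{s}=\frac{df}{f}\wedge\alpha+m\psi\nu
\]
is regular on $U\setminus S$ and has a simple pole with residue $\alpha|_S$.
Let $W\to Y$ be a resolution that is an isomorphism over $U$. As $Y$ is
terminal, $\Theta$ is regular on $W\setminus S$, where
$\Theta\wedge\overline\alpha$ is therefore closed. Apply Stokes' theorem to
the complement of a tube about $S$ and shrink the tube. This gives
$\int_S\alpha\wedge\overline\alpha=0$, contradicting $\alpha|_S\ne0$. Hence
$T\ne0$.

Put $\kappa_\nu=(\delta\psi+\frac12\psi^2)\nu^2$. For a unit $g$ and
$h=\delta g/g$, rule \eqref{eq:conn} gives
\[
\kappa_{g\nu}
=\bigl(\delta\psi+\delta h-h(\psi+h)+\tfrac12(\psi+h)^2\bigr)\nu^2
=\kappa_\nu+\bigl(\delta h-\tfrac12h^2\bigr)\nu^2.
\]
The last term is regular. So the $\kappa_\nu$ define a global section of
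$\OO_U(2K+2T)/\OO_U(2K)$. By \eqref{eq:vanishing} it lifts to some
$\varphi\in H^0(2K+2T)$. The leading term of $\psi$ is $-b\,\delta t/t$,
which gives \eqref{eq:lead}. Finally, $\nabla\varphi$ is regular outside $T$,
and its leading term is
\[
-(2+2b)\Bigl(b+\frac{b^2}2\Bigr)\Bigl(\frac{\delta t}{t}\Bigr)^3\nu^3.
\]
Both coefficients are nonzero because $b>0$.
\end{proof}

\begin{corollary}[a pencil from two forms]\label{cor:pencil}
Let $H$ be a two-dimensional space of two-forms. Suppose that every nonzero
$\gamma\in H$ has a $\gamma$-connection adapted to one and the same divisor
$B$. Then $h^0(2K+2B_{\red})\ge2$.
\end{corollary}

\begin{proof}
For $0\ne\gamma\in H$, let $\delta_\gamma$ be its vector field and let
$\varphi_\gamma\ne0$ be given by Proposition~\ref{prop:poles}. Choose
$0\ne\alpha\in H$ and a component $T_1$ of $B$ visible to $\alpha$, with
local equation $t$.

If $T_1$ is not visible to some nonzero $\beta\in H$, then $\varphi_\beta$ is
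regular along $T_1$ and $\varphi_\alpha$ is not, so they are independent.

Otherwise take $\beta\in H$ independent of $\alpha$, and suppose
$\varphi_\beta=c^2\varphi_\alpha$ with $c\in\mathbb C$. By \eqref{eq:lead},
$\delta_\beta t=\pm c\,\delta_\alpha t$ in the function field of $T_1$. Then
$T_1$ is not visible to the nonzero form $\beta\mp c\alpha$, a contradiction.
\end{proof}

\part{The plane field of two forms}

\section{The integrable case}

In this part $H$ is a two-dimensional space of two-forms with basis
$\alpha,\beta$. In a frame $\nu$ write
\[
\alpha=\iota_\delta\nu,\qquad\beta=\iota_\varepsilon\nu,\qquad
\omega=\iota_\varepsilon\alpha,\qquad\omega\wedge d\omega=f\nu.
\]
The one-form $\omega$ annihilates $\delta$ and $\varepsilon$. Replacing $\nu$
by $g\nu$ replaces $\omega$ by $g^{-1}\omega$ and $f$ by $g^{-3}f$. We obtain
global sections
\[
\omega\otimes\nu\in H^0(U,\Omega^1_U(K)),\qquad a=f\nu^3\in H^0(3K).
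\]
Neither changes under a change of basis of $H$ of determinant one.

\begin{proposition}\label{prop:integrable}
If $a=0$, then $V>1/150$.
\end{proposition}

\begin{proof}
We find a divisor $M$ with $h^0(M)\ge2$ and $\deg M\le14/3$.
Lemma~\ref{lem:systems}(1) then gives $V\ge27/4046>1/150$.

Suppose $\omega=0$. Then $\beta=w\alpha$ for a nonconstant rational function
$w$. Let $M$ be the divisor of zeros of $\alpha$ as a section of
$\Omega_U^2$. Since $\beta$ is regular, $1$ and $w$ lie in $H^0(M)$. The
field $\delta$ defines a nonzero map $\OO_U(M-K)\to T_U$, so $\deg M\le2/3$
by \eqref{eq:stable}.

Suppose $\omega\ne0$, and let $D$ be its divisor of zeros. There is a nonzero
map $\OO_U(D-K)\to\Omega_U^1$, so $\deg D\le4/3$ by \eqref{eq:stable}.
Contracting $\omega\wedge d\omega=0$ with $\delta$ gives
$\omega\wedge\iota_\delta d\omega=0$. Hence
\[
\iota_\delta d\omega=-\psi\,\omega
\]
for a rational function $\psi$. These functions satisfy \eqref{eq:conn},
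because
\[
\iota_{g^{-1}\delta}\,d(g^{-1}\omega)
=-g^{-1}\Bigl(\psi+\frac{\delta g}g\Bigr)\,g^{-1}\omega.
\]
Write locally $\omega=w\omega_0$, where $w$ is an equation of $D$. Then
\[
\Bigl(\psi+\frac{\delta w}{w}\Bigr)\omega_0=-\iota_\delta d\omega_0.
\]
The right side is regular and $\omega_0$ vanishes on no divisor. So
$\psi+\delta w/w$ is regular, and the connection is adapted to $D$.

Every nonzero element of $H$ can be taken as $\alpha$ without changing $D$.
Corollary~\ref{cor:pencil} therefore applies, and $M=2K+2D_{\red}$ has degree
at most $2+8/3=14/3$.
\end{proof}

\section{The contact case}

Assume now that $a\ne0$. Put $A=\operatorname{div}(a)$, so that $\deg A=3$.

\subsection*{The structure functions}

Adjoin a cube root of $f$ to $\mathbb C(Y)$, and work with rational forms and
vector fields over this finite extension. Fix a three-form $\sigma$ with
$\sigma^3=a$. For each frame write $\nu=u\sigma$, so that $u^3=1/f$. Put
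\[
\xi=u\delta,\qquad\eta=u\varepsilon,\qquad\zeta=[\xi,\eta],\qquad
\theta=u\omega.
\]
These do not depend on the frame, and
\[
\iota_\xi\sigma=\alpha,\qquad\iota_\eta\sigma=\beta,\qquad
\theta=\iota_\eta\alpha=-\iota_\xi\beta,\qquad\theta\wedge d\theta=\sigma.
\]
The next lemma is the usual Reeb frame calculation of contact geometry. We
write $\Lie$ for the Lie derivative.

\begin{lemma}[structure equations]\label{lem:structure}
There are functions $\lambda,\mu,\rho$ such that
\[
[\zeta,\xi]=\lambda\xi+\mu\eta,\qquad[\zeta,\eta]=\rho\xi-\lambda\eta.
\]
They satisfy
\begin{equation}\label{eq:structure}
\eta(\mu)=-\xi(\lambda),\qquad \Lie_\xi^2\theta=-\mu\theta.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha$ and $\beta$ are closed, $\Lie_\xi\sigma=0$ and
\[
\iota_\zeta\sigma=\Lie_\xi\beta=d\iota_\xi\beta=-d\theta.
\]
Hence $\iota_\zeta d\theta=0$ and $\Lie_\zeta\sigma=0$. Also
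$\theta(\zeta)\sigma=\theta\wedge\iota_\zeta\sigma=-\sigma$, so
$\sigma(\xi,\eta,\zeta)=\theta(\zeta)=-1$. Thus $\xi,\eta,\zeta$ are
independent and $\Lie_\zeta\theta=0$.

It follows that $[\zeta,\xi]$ and $[\zeta,\eta]$ lie in $\ker\theta$, which
is spanned by $\xi$ and $\eta$. Differentiating
$\sigma(\xi,\eta,\zeta)=-1$ along $\zeta$ shows that their coefficient matrix
has trace zero. This gives $\lambda,\mu,\rho$. The Jacobi identity reads
\[
0=[[\zeta,\xi],\eta]+[\xi,[\zeta,\eta]]
=\bigl(\xi(\rho)-\eta(\lambda)\bigr)\xi-\bigl(\eta(\mu)+\xi(\lambda)\bigr)\eta,
\]
which proves the first identity. For the second, $\iota_\xi\alpha=0$ and
$\Lie_\xi\alpha=0$ give
\[
\Lie_\xi^2\theta=\iota_{[\xi,[\xi,\eta]]}\alpha
=\iota_{-\lambda\xi-\mu\eta}\,\alpha=-\mu\theta.\qedhere
\]
\end{proof}

Define a quadratic map on $H$ by
\[
Q(x\alpha+y\beta)=(\mu x^2-2\lambda xy-\rho y^2)\,\sigma^2.
\]
For $v=x\xi+y\eta$, the expression in parentheses is the ratio of
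$v\wedge[\zeta,v]$ to $\xi\wedge\eta$. Hence $Q$ is unchanged by a change of
basis of determinant one.

\begin{lemma}[poles of the structure functions]\label{lem:Q}
For every $\gamma\in H$ one has $Q(\gamma)\in H^0(2K+2A_{\red})$. Moreover,
$Q(\gamma)\ne0$ if some component of $A$ visible to $\gamma$ has multiplicity
prime to three.
\end{lemma}

\begin{proof}
We may assume $\gamma=\alpha$. Write $Q(\alpha)=s\nu^2$, so that
$s=\mu u^{-2}$, and put $\psi=\delta u/u=-\delta f/(3f)$. The one-forms
annihilating $\delta$ are preserved by $\Lie_\delta$, and on them
$\Lie_\xi=u\Lie_\delta$. Thus $\Lie_\xi\theta=u^2(\Lie_\delta+\psi)\omega$,
and the second identity in \eqref{eq:structure} becomes
\begin{equation}\label{eq:ode}
(\Lie_\delta+2\psi)(\Lie_\delta+\psi)\,\omega=-s\,\omega.
\end{equation}
In particular $s\in\mathbb C(Y)$.

Work at the generic point of a prime $T$ with equation $t$. Write
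$\omega=t^j\omega_0$, where $\omega_0$ is not divisible by $t$, and put
$b=\ord_Tf$. Since $\omega\wedge d\omega=t^{2j}\omega_0\wedge d\omega_0$, we
have $b\ge2j$.

If $T$ is not visible to $\alpha$, then $\psi$ is regular and $\Lie_\delta$
preserves $t^j\Omega^1$. So $s$ is regular by \eqref{eq:ode}. If $b=0$, then
$j=0$ and $\psi$ is regular, so $s$ is again regular.

It remains to consider a visible component of $A$. By \eqref{eq:log},
$\psi+\frac b3\,\delta t/t$ is regular. Modulo $t^{j-1}\Omega^1$, the left
side of \eqref{eq:ode} is therefore
\[
\Bigl(j-\frac b3\Bigr)\Bigl(j-1-\frac{2b}3\Bigr)(\delta t)^2\,t^{j-2}\omega_0.
\]
Hence $s$ has a pole of order at most two, and of order exactly two if
$3\nmid b$.
\end{proof}

\subsection*{A net or a triple component}

\begin{lemma}[the dichotomy]\label{lem:dichotomy}
Either $h^0(2K+2A_{\red})\ge3$, or there is a nonzero $\gamma\in H$ such that
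every component of $A$ visible to $\gamma$ has multiplicity divisible by
three.
\end{lemma}

\begin{proof}
Polarizing $Q$ gives a linear map
$\operatorname{Sym}^2H\to H^0(2K+2A_{\red})$. If it is injective, the first
alternative holds. Otherwise its kernel contains a nonzero binary quadric,
which factors over $\mathbb C$. After rescaling the quadric and making a
change of basis of determinant one, we may assume that it is the symmetric
product $\alpha\cdot\alpha$ or $\alpha\cdot\beta$. Thus $\mu=0$ or
$\lambda=0$.

If $\mu=0$, then $Q(\alpha)=0$, and $\gamma=\alpha$ works by
Lemma~\ref{lem:Q}.

If $\mu\ne0$ and $\lambda=0$, then $\eta(\mu)=0$ by \eqref{eq:structure}.
Write $Q(\alpha)=s\nu^2$ as before. The nonzero function
$\mu^3=s^3/f^2\in\mathbb C(Y)$ is annihilated by $\varepsilon$. By
\eqref{eq:log}, it has order zero along every prime $T$ visible to $\beta$.
Hence $3\ord_Ts=2\ord_Tf$, and $\gamma=\beta$ works.
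\end{proof}

\begin{proposition}\label{prop:contact}
If $a\ne0$, then $V\ge1/216$.
\end{proposition}

\begin{proof}
The divisor $2K+2A_{\red}$ has degree at most eight. In the first alternative
of Lemma~\ref{lem:dichotomy}, Lemma~\ref{lem:systems}(2) gives
$V\ge3/(8\cdot9^2)=1/216$.

In the second alternative, let $T$ be the reduced sum of the components of
$A$ visible to $\gamma$, and put $c=\deg T$. Then $A\ge A_{\red}+2T$, so
$\deg A_{\red}\le3-2c$. By \eqref{eq:section}, every nonzero form in $H$ has
a connection adapted to $A/3$. This gives two pencils.

First, Proposition~\ref{prop:poles} applied to $\gamma$ gives an element of
$H^0(3K+3T)$ that has a pole. It is independent of the regular form $a$, so
there is a pencil of degree $3+3c$. Second, Corollary~\ref{cor:pencil} gives
a pencil in $|2K+2A_{\red}|$, of degree at most $8-4c$.

Since $4(3+3c)+3(8-4c)=36$, one of the two degrees is at most $36/7$.
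Lemma~\ref{lem:systems}(1) gives
\[
V\ge\frac{7^3}{36\cdot43^2}>\frac1{195}.\qedhere
\]
\end{proof}

\part{The volume bounds}

\section{The lower bounds and the remaining case}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose any two-dimensional space $H$ of two-forms. Apply
Proposition~\ref{prop:integrable} if $a=0$ and
Proposition~\ref{prop:contact} if $a\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite[Theorem 1.2]{CC10}, a threefold of general type with
$\chi(\OO_X)\le1$ has volume at least $1/420$. So assume $\chi(\OO_X)\ge2$.
Then
\[
h^{2,0}=\chi(\OO_X)-1+q+p_g\ge1.
\]
Theorem~\ref{thm:two} applies unless $h^{2,0}=1$ and $q=p_g=0$. In that case
$P_2>0$, because \eqref{eq:left} is excluded.

Take $0\ne s\in H^0(2K)$. Applying Proposition~\ref{prop:poles} to the
connection \eqref{eq:section} defined by $s$ gives a form
$\varphi\in H^0(2K+2T)$ with a pole, where $T\le\operatorname{div}(s)$. The
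forms $s$ and $\varphi$ span a pencil of degree at most six. Hence
$V\ge1/294$ by Lemma~\ref{lem:systems}(1).

A general $X_{46}\subset\mathbb P(4,5,6,7,23)$ has canonical singularities,
$\chi(\OO)=1$ and canonical sheaf $\OO(1)$ \cite{IF00}. Its volume is
$46/(4\cdot5\cdot6\cdot7\cdot23)=1/420$, so its smooth models attain the
bound.
\end{proof}

\subsection*{Threefolds with a single two-form}

For threefolds satisfying \eqref{eq:left}, the only proof of the bound
$1/420$ known to us is the case analysis in \cite[Parts III--V]{BDYa}.
Theorem~\ref{thm:two} does not extend to them: two threefolds of this kind
with volume exactly $1/420$ are constructed in \cite{BDYc}.

Theorem~\ref{thm:two} does shorten one step of that analysis. In the proof of
\cite[Proposition 16.1]{BDYa}, twenty candidate double covers survive the
numerical tests and are then excluded by several separate geometric
arguments. Nineteen of them have $\chi=3$, hence $h^{2,0}\ge2$, and volume
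below $1/224$. Theorem~\ref{thm:two} excludes these nineteen at once.

\end{document}
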